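\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title[Matching and monotone entropy]{A short proof that entropy is monotone on matching intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A discontinuous interval map has \emph{matching} when the two orbits starting at a discontinuity meet again with the same derivative. For $\alpha$-continued fractions, Nakada \& Natsui \cite{NN} found that the numbers of steps taken by these two orbits decide whether the entropy rises or falls with the parameter. Bruin, Carminati, Marmi \& Profeti \cite{BCMP} studied this principle in the piecewise affine family
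$$
Q_\gamma(x)=\begin{cases}
L(x):=x+1, & x\le\gamma,\\
R(x):=1+s(1-x), & x>\gamma,
\end{cases}
$$
where $s>1$ is fixed and $\gamma\in\R$. Intervals of constant entropy in this family had been found by Botella-Soler et al.\ \cite{BORG}.

We give a short proof of the main result of \cite{BCMP}, the monotonicity theorem. The whole proof is in Section~\ref{sec:main}. Section~\ref{sec:integer} is a supplement, which simplifies the proofs of the plateau theorems as well. No result of \cite{BCMP} is used, and our references to that paper follow the arXiv version of July 2017.

\subsection{Entropy on matching intervals}

A parameter $\gamma$ is in the \emph{matching set} if there are positive integers $\kappa^\pm$ such that
$$
Q_\gamma^{\kappa^-}(\gamma^-)=Q_\gamma^{\kappa^+}(\gamma^+),\qquad
(Q_\gamma^{\kappa^-})'(\gamma^-)=(Q_\gamma^{\kappa^+})'(\gamma^+),
$$
and none of the \emph{prematching points} $Q_\gamma^j(\gamma^\pm)$, $0<j<\kappa^\pm$, equals $\gamma$. Here $\gamma^\pm$ indicates a one-sided limit. The matching set is open. Its components are the \emph{matching intervals}, and its complement $\EE$ is the \emph{bifurcation set}. The \emph{index} of a matching interval is $\Delta=\kappa^+-\kappa^-$ (see Remark~\ref{rem:index}).

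Write $\htop(\gamma)$ for the topological entropy of $Q_\gamma$, and $h_\mu(\gamma)$ for the entropy of its absolutely continuous invariant probability $\mu_\gamma$.

\begin{theorem}[{\cite[Theorem 2 and Corollary 1]{BCMP}}]\label{thm:main}
Let $s>1$. On a matching interval of index $\Delta$, the functions
$$
h_\mu \text{ and } \htop \text{ are }
\begin{cases}
\text{non-decreasing} & \text{if } \Delta>0,\\
\text{constant} & \text{if } \Delta=0,\\
\text{non-increasing} & \text{if } \Delta<0.
\end{cases}
$$
Moreover, $1/h_\mu$ is affine there, and $h_\mu$ is strictly monotone if $\Delta\neq0$.
\end{theorem}

For $h_\mu$, the proof in \cite{BCMP} shows that preperiodic points are dense, and uses them to build nice intervals whose first return maps have full branches. It then applies Abramov's formula, treating recurrent and non-recurrent $\gamma$ separately. For $\htop$, the proof is given for integer $s$ only. It goes through a description of $\EE$, the bifurcations of periodic orbits, and the expression of entropy as a growth rate of periodic points.

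We need none of these steps, and both parts of our proof work for every $s>1$. The claim on $\htop$ comes straight from the definition, by counting preimages of the discontinuity. The claims on $h_\mu$ come from one telescoping sum, which gives the invariant density.

Both arguments have precedents. Nakada \& Natsui \cite{NN} compared the orbits of a point under two nearby maps in order to study metric entropy; we apply such a comparison to lap numbers. Densities written as sums along critical orbits go back to Parry \cite{P}, with general formulas by Kopf \cite{K} and G\'ora \cite{G}. Dajani \& Kalle \cite{DK} used Kopf's formula, in another family, to show that a digit frequency is monotone on matching intervals. Some intervals of index zero were treated in \cite{BORG}, by computing densities case by case and by kneading theory. Cosper \& Misiurewicz \cite{CM} proved constancy of $\htop$ on parameter intervals in related families.

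\subsection{Plateaux for integer slopes}

When $s$ is an integer, the comparison of orbits can be carried across the bifurcation set.

\begin{theorem}\label{thm:window}
Let $s\ge2$ be an integer and $0\le a<b<1$. If every matching interval meeting $(a,b)$ has $\Delta\ge0$ (resp.\ $\Delta\le0$), then $h_\mu$ and $\htop$ are non-decreasing (resp.\ non-increasing) on $[a,b]$.
\end{theorem}

\begin{theorem}\label{thm:top}
Let $s\ge2$ be an integer and $M_s=[\frac{s}{s+1}-\frac1s,\frac{s}{s+1}]$. Then $h_\mu$ and $\htop$ are constant on $M_s$, and they attain there their maxima over all $\gamma\in\R$. The set $M_s\cap\EE$ has positive Hausdorff dimension.
\end{theorem}

When all indices vanish, Theorem~\ref{thm:window} is \cite[Theorem 10]{BCMP}. Theorem~\ref{thm:top} is \cite[Theorem 7]{BCMP}, except for the maximality, which answers Question (Q1) of that paper. The original proofs use H\"older dependence of the invariant density on $\gamma$, a dimension bound for $\EE$, uniqueness of the measure of maximal entropy, and the combinatorics of tuning. Ours, given in Section~\ref{sec:integer}, count the steps that an $s$-adic rational needs to reach an integer.

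\section{Monotonicity on matching intervals}\label{sec:main}

\subsection{The two entropies}

For large $r$, the interval $K=[R(r),r]$ contains $1$ and $[\gamma,\gamma+1]$, is $Q_\gamma$-invariant, and absorbs every bounded set in finitely many steps. So the entropies can be computed on $K$, and we use the same $K$ for all parameters being compared.

Topological entropy is the growth rate of the number of laps \cite{MS,MZ}. The laps of $Q_\gamma^n$ are cut out by the set
$$
C_n(\gamma)=\{x\in K: Q_\gamma^k(x)=\gamma\text{ for some }0\le k<n\}.
$$
Thus $\htop(\gamma)=\lim_n\frac1n\log c_n(\gamma)$, where $c_n(\gamma)=\#C_n(\gamma)$. For $k\le n$, the map $Q_\gamma^k$ is injective on each component of $K\setminus C_n(\gamma)$, so
\begin{equation}\label{eq:preim}
\#\{x\in K:Q_\gamma^k(x)=y\}\le 2c_n(\gamma)+1\qquad\text{for every } y.
\end{equation}

For the metric entropy, let $Pf(y)=\sum_{Q_\gamma(x)=y}f(x)/|Q_\gamma'(x)|$ be the transfer operator on $L^1(K)$. We use two classical facts about an interval map $T$ with two $C^2$ branches and $\inf|T'|>1$.
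\begin{itemize}
\item The fixed points of its transfer operator in $L^1$ are the multiples of a single probability density (Li \& Yorke \cite{LiY}).
\item The corresponding measure $\mu$ has entropy $\int\log|T'|\,d\mu$ (Rokhlin's formula, see \cite{Le}).
\end{itemize}
Both apply to $Q_\gamma|_K$. Indeed, in the coordinate $e^{\varepsilon x}$ its derivative has modulus at least $\min\{e^\varepsilon,se^{-\varepsilon|K|}\}$, which exceeds $1$ for small $\varepsilon>0$. In particular,
\begin{equation}\label{eq:rokhlin}
h_\mu(\gamma)=\mu_\gamma((\gamma,\infty))\,\log s.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to prove the theorem near each point $\gamma_0$ of the matching set. Let $u_j$ and $v_j$ be the compositions of the first $j$ branches applied to $\gamma_0^-$ and $\gamma_0^+$ respectively. They are affine maps of $\R$, with slopes $u_j'$ and $v_j'$, and
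$$
u_0=v_0={\rm id},\qquad u_1=L,\quad v_1=R,\qquad u_{\kappa^-}=v_{\kappa^+}=:F.
$$
The last equality holds because the two maps have the same value and slope at $\gamma_0$.

Since $\gamma_0$ is not a prematching point, a small open interval $J\ni\gamma_0$ is disjoint from all $u_j(J)$, $0<j<\kappa^-$, and all $v_j(J)$, $0<j<\kappa^+$. Outside $J$, the maps $Q_\gamma$ with $\gamma\in J$ coincide. Hence, for all $\gamma,x\in J$, the $Q_\gamma$-orbit of $x$ follows one of two routes:
\begin{equation}\label{eq:routes}
\begin{aligned}
&x\mapsto u_1(x)\mapsto\dots\mapsto u_{\kappa^-}(x)=F(x) &&\text{if } x\le\gamma,\\
&x\mapsto v_1(x)\mapsto\dots\mapsto v_{\kappa^+}(x)=F(x) &&\text{if } x>\gamma.
\end{aligned}
\end{equation}
On both routes the intermediate points lie outside $J$.

\begin{proof}[Topological entropy]
Let $\gamma,\gamma'\in J$ satisfy $(\gamma'-\gamma)\Delta\ge0$. Both $Q_\gamma$ and $Q_{\gamma'}$ carry each $x\in J$ to $F(x)$. Their routes differ only if $x$ lies between $\gamma$ and $\gamma'$, and then $Q_{\gamma'}$ saves $|\Delta|$ steps. So, from any starting point, the two maps visit the same points of $J$, and $Q_{\gamma'}$ never arrives later.

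In particular, each point of $C_n(\gamma)$ also reaches $\gamma$ in fewer than $n$ steps of $Q_{\gamma'}$. Applying \eqref{eq:preim} to $Q_{\gamma'}$, we get
$$
c_n(\gamma)\le n\,(2c_n(\gamma')+1).
$$
Therefore $\htop(\gamma)\le\htop(\gamma')$, which covers all three signs of $\Delta$.
\end{proof}

\begin{proof}[Metric entropy]
Let $\gamma\in J$. Put $\chi_y=1_{(\gamma,y)}$ for $y\ge\gamma$ and $\chi_y=-1_{(y,\gamma)}$ for $y\le\gamma$, so that $\int\chi_y=y-\gamma$. We claim that $P$ fixes the step function
\begin{equation}\label{eq:rho}
\rho=\sum_{j=0}^{\kappa^--1}\frac{\chi_{u_j(\gamma)}}{u_j'}
-\sum_{j=0}^{\kappa^+-1}\frac{\chi_{v_j(\gamma)}}{v_j'}.
\end{equation}
If $B\in\{L,R\}$ is the branch acting at $y$ (either one if $y=\gamma$), then $P\chi_y=(\chi_{B(y)}-\chi_{B(\gamma)})/B'$. Both sums in $P\rho-\rho$ therefore telescope. Their end terms cancel, as both routes lead from ${\rm id}$ to $F$, and what remains is
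$$
P\rho-\rho=-\alpha\chi_{L(\gamma)}-\beta\chi_{R(\gamma)},
\qquad
\alpha+\beta=\sum_{j=1}^{\kappa^-}\frac1{u_j'}-\sum_{j=1}^{\kappa^+}\frac1{v_j'}.
$$
Here $\alpha$ collects the terms for which the $j$-th step is $L$, and $\beta$ those for which it is $R$.

After $k$ steps of type $R$ the slope is $(-s)^k$. So both routes have the same number $m\ge1$ of $R$-steps, given by $F'=(-s)^m$, and the terms of $\beta$ cancel in pairs. Since $P$ preserves integrals and $\int\chi_{L(\gamma)}=1$, also $\alpha=0$. This proves the claim.

Now start both routes at $\gamma$, and let $p_k$ and $q_k$ be the points from which the $u$-route and the $v$-route take their $(k+1)$-st $R$-step. Only these points contribute to $\rho$ on $(\gamma,\infty)$, where
$$
\rho=\sum_{k=0}^{m-1}(-s)^{-k}(\chi_{p_k}-\chi_{q_k}).
$$
All of them exceed $\gamma$, except $q_0=\gamma$. Hence $\rho=1$ immediately to the right of $\gamma$, and so $\rho$ is a positive multiple of the density of $\mu_\gamma$. As functions of $\gamma$, both $p_k$ and $q_k$ have slope $(-s)^k$. Therefore
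$$
A:=\int_\gamma^\infty\rho=\sum_{k=0}^{m-1}(-s)^{-k}(p_k-q_k)
$$
is a positive constant on $J$. By \eqref{eq:rho}, the total mass $W(\gamma)=\int\rho$ satisfies
$$
W'(\gamma)=\sum_{j=0}^{\kappa^--1}\Big(1-\frac1{u_j'}\Big)-\sum_{j=0}^{\kappa^+-1}\Big(1-\frac1{v_j'}\Big)
=-\Delta-(\alpha+\beta)=-\Delta.
$$
Now \eqref{eq:rokhlin} gives
\begin{equation}\label{eq:h}
h_\mu(\gamma)=\frac{A\log s}{W(\gamma_0)-(\gamma-\gamma_0)\Delta}\qquad(\gamma\in J),
\end{equation}
and all assertions on $h_\mu$ follow. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:index}
The function $\rho$ is the invariant density normalized by $\rho(\gamma^+)=1$. So $W$, and with it $\Delta=-W'$, does not depend on the choice of $\kappa^\pm$. Being locally constant, $\Delta$ is constant on each matching interval. Formula \eqref{eq:rho} also shows that the density can jump only at prematching points, because its jump at $\gamma$ is $\alpha+\beta=0$.
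\end{remark}

\begin{example}
Let $s$ be an integer and $\gamma>\frac{s}{s+1}$. The $u$-route consists of $L$, then $R$, then $s$ times $L$. The $v$-route is the single step $R$. We find $\Delta=-(s+1)$, $A=1$ and $W(\gamma)=(s+1)\gamma-\frac{s-1}2$. Thus $h_\mu(\gamma)=\frac{2\log s}{2(s+1)\gamma-s+1}$, in agreement with \cite[Proposition 2]{BCMP}.
\end{example}

\section{The case of integer slopes}\label{sec:integer}

From here on $s\ge2$ is an integer and $D=\Z[1/s]$. For $x\in D$, let $d(x)$ be the least $k\ge0$ with $s^kx\in\Z$. Modulo $1$, the branch $L$ is the identity and $R$ is multiplication by $-s$. Hence the orbit of $x$ enters $\Z$ with its $d(x)$-th $R$-step, and stays there. Let
$$
\tau_\gamma(x)=\min\{n\ge0:Q_\gamma^n(x)\in\Z\}
$$
be this \emph{landing time}.

\subsection{Landing times determine the entropies}

\begin{lemma}\label{lem:landing}
Let $\gamma,\gamma'\in\R$. If $\tau_{\gamma'}-\tau_\gamma$ is bounded above on $D\cap K$, then $\htop(\gamma)\le\htop(\gamma')$ and $h_\mu(\gamma)\le h_\mu(\gamma')$.
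\end{lemma}

\begin{proof}
Put $e_n=\#\{x\in D\cap K:\tau_\gamma(x)\le n\}$. For $x\in K$ and $n\ge1$, choose $x_n\in D$, independently of $\gamma$, with $d(x_n)=n$ and $|x-x_n|\le s^{-n}$. It suffices to prove that
\begin{equation}\label{eq:landing}
\htop(\gamma)=\limsup_n\frac{\log e_n}{n},\qquad
\frac{\log s}{h_\mu(\gamma)}=\lim_n\frac{\tau_\gamma(x_n)}{n},
\end{equation}
the second for Lebesgue-a.e.\ $x\in K$.

Call the upper limit $H$. It is non-negative because $1\in K$, and \eqref{eq:preim} gives $H\le\htop(\gamma)$. For the converse, fix $N$ and a finite set $Y\subset D\cap K$ with a point between any two points of $C_N$. Let $t$ bound $\tau_\gamma$ on $Y$. A component $I$ of $K\setminus C_n$ contains at most $c_N$ points of $C_{n+N}$. If it contains more than one, then $Q_\gamma^n(I)$ meets $Y$, so $I$ contains a point of $D$ with landing time at most $n+t$. Thus
$$
c_{n+N}\le 2c_n+1+c_Ne_{n+t}.
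$$
It follows that $\htop(\gamma)\le\max\{H,\frac{\log2}{N}\}$, and we let $N\to\infty$.

For the second formula, let $S\subset K$ be the set of points whose $R$-steps fail to have frequency $\mu_\gamma((\gamma,\infty))$. Since $\mu_\gamma$ is unique, it is ergodic, so $\mu_\gamma(S)=0$. By Lasota \& Yorke \cite{LaY}, the Ces\`aro averages of $P^kf$ converge in $L^1$ to a fixed point of $P$, for every $f\in L^1$. For $f=1_S$ the limit is ${\rm Leb}(S)$ times the density of $\mu_\gamma$. It vanishes off $S$, because $Q_\gamma(S)\subset S$, and so ${\rm Leb}(S)=0$. Runs of $L$-steps in $K$ have bounded length, so the frequency is positive. By \eqref{eq:rokhlin}, for a.e.\ $x$ the $k$-th $R$-step occurs at time $(1+o(1))\,k\log s/h_\mu(\gamma)$.

By the Borel--Cantelli lemma, for a.e.\ $x$ there is $c>0$ such that
$$
{\rm dist}\big((-s)^kx,\gamma+\Z\big)>c\,(k+1)^{-2}\qquad\text{for all }k\ge0.
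$$
If $x$ and $x_n$ have taken the same steps so far, $k$ of them of type $R$, then their images are at most $s^{k-n}$ apart. So they keep taking the same steps until $k=n-O(\log n)$. After that, $x_n$ lands within $O(\log n)$ steps. This proves \eqref{eq:landing}.
\end{proof}

\subsection{Crossing the bifurcation set}

For $0\le\gamma<1$, every integer, and hence every $x\in D$, is eventually mapped to the fixed point $1=R(1)$. So the total number $\ell_\gamma(x)$ of $L$-steps in the orbit of $x$ is finite. As $K$ contains finitely many integers,
\begin{equation}\label{eq:tau}
\tau_\gamma=d+\ell_\gamma+O(1)\qquad\text{on } D\cap K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $p\in D\cap(0,1)$. The $Q_p$-orbits of $L(p)$ and $R(p)$ avoid $p$, because $L(p)>p$ and an $R$-step lowers any positive value of $d$. Both orbits end at $1$, where we can add $R$-steps to one of them until the derivatives agree. Thus $p$ is in the matching set, as also noted in \cite{BCMP}. Its index is the difference between the numbers of $L$-steps:
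$$
\Delta(p)=\ell_p(R(p))-1-\ell_p(L(p)).
$$

Fix $x\in D$, and let $O$ be the finite set of non-zero fractional parts of the numbers $(-s)^kx$, $k\ge0$. For every $\gamma\in[0,1)$, the orbit of $x$ meets $(0,1)$ only in points of $O$. As $\gamma$ increases, this orbit can therefore change only when $\gamma$ reaches a point $p\in O$ that it visits. Its tail starting at $R(p)$ is then replaced by the tail starting at $L(p)$, so $\ell_\gamma(x)$ changes by $-\Delta(p)$.

For $p\in D\cap(a,b]$, the matching interval containing $p$ meets $(a,b)$. Hence $\gamma\mapsto\ell_\gamma(x)$ is non-increasing (resp.\ non-decreasing) on $[a,b]$. Now apply \eqref{eq:tau} and Lemma~\ref{lem:landing}.
\end{proof}

\subsection{The highest plateau}

We show that for $\gamma\in M_s$, the map $Q_\gamma$ leads each $x\in D$ to $1$ with as few $L$-steps as possible. This is analogous to the link between maximal digit frequency and expansions of minimal weight, see \cite{DK}. Put $z=\frac{s}{s+1}$, so that $R(z)=z+1$ and $z\notin D$, and write $\ell=\ell_z$.

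\begin{lemma}\label{lem:min}
For $x\in D$, the number $\delta(x)=\ell(R(x))-1-\ell(L(x))$ is positive to the left of $M_s$, zero on $M_s$, and negative to the right of $M_s$.
\end{lemma}

\begin{proof}
For $y\in D$ we have
\begin{equation}\label{eq:step}
\ell(y+1)-\ell(y)=\begin{cases}-1,& y<z,\\ s,& y>z.\end{cases}
\end{equation}
The first case is clear. In the second, $Q_z$ maps $y+1$ to $R(y)-s$, which climbs to $R(y)<z+1$ in $s$ steps of type $L$.

If $x>z-1$, then $\ell(L(x))=\ell(R(x)-s)$. Summing \eqref{eq:step} over $y=R(x)-i$, $1\le i\le s$, gives $\delta(x)=(s+1)(k-1)$, where $k$ counts the $i$ with $R(x)-i>z$. This inequality means $x<z-\frac{i-1}s$, so the lemma holds for $x>z-1$.

If $x<z$, then $\delta(x)=\ell(R(x))-\ell(x)$, and \eqref{eq:step} gives $\delta(x-1)=\delta(x)+s^2-1$. This settles the remaining $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By definition, $\ell(x)$ equals $1+\ell(L(x))$ for $x<z$, and $\ell(R(x))$ for $x>z$. Lemma~\ref{lem:min} therefore gives
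$$
\ell(x)=\min\{1+\ell(L(x)),\ \ell(R(x))\},
$$
with a tie on $M_s$. In particular, for $\gamma\in M_s$ the branch used by $Q_\gamma$ always attains this minimum.

Now let $\gamma\in\R$, and follow the $Q_\gamma$-orbit of $x\in D\cap K$ to its first integer $y\in K$. On the way there are $\tau_\gamma(x)-d(x)$ steps of type $L$, so
$$
\ell(x)\le\tau_\gamma(x)-d(x)+\ell(y),
$$
with equality if $\gamma\in M_s$. Hence $\tau_{\gamma'}-\tau_\gamma$ is bounded above on $D\cap K$ whenever $\gamma'\in M_s$. By Lemma~\ref{lem:landing}, every point of $M_s$ maximizes both entropies. In particular, they are constant on $M_s$.

It remains to bound the dimension. Let $g(x)=-sx \bmod 1$. We first check a criterion from \cite{BCMP}: if $\gamma\in(0,1)$ and $g^k(\gamma)>\gamma$ for all $k\ge1$, then $\gamma\in\EE$. Just before their $(k+1)$-st $R$-steps, one of the orbits of $\gamma^\pm$ is at $g^k(\gamma)$, and the other is higher by a positive integer. This is clear for $k=0$. It persists because $R$ sends the lower point above $1$, and the higher point below $1$, from where it climbs to $g^{k+1}(\gamma)$. Matching after $m$ steps of type $R$ would make the two positions equal for $k=m$, so it cannot occur.

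The maps $\varphi(x)=\frac{s-1-x}{s}$ and $\psi(x)=\frac{s-x}{s}$ are inverse branches of $g$ on $(0,1)$. Their images lie to the left and to the right of $1-\frac1s$ respectively. We have $\psi(z)=z$ and $M_s=[\varphi(z),z]$, and also
$$
\varphi(M_s)\subset M_s\setminus\{z\},\qquad \psi^2(M_s)\subset M_s.
$$
Let $\Lambda\subset M_s$ be the self-similar set with $\Lambda=\varphi(\Lambda)\cup\varphi\psi^2(\Lambda)$. The two pieces are disjoint, so $\Lambda$ has positive dimension. Neither $\Lambda$ nor $\psi^2(\Lambda)$ contains $z$, so $\min\Lambda>\varphi(z)$.

For large $N$, the set $\varphi\psi^{2N}(\Lambda)\subset M_s$ is so close to $\varphi(z)$ that it lies below $\min\Lambda$. Its images under $g^k$, $k\ge1$, lie in $\Lambda\cup(1-\frac1s,1)\subset[\min\Lambda,1)$. By the criterion, this affine copy of $\Lambda$ is contained in $M_s\cap\EE$.
\end{proof}

\section{Remaining questions}

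The arguments above leave two questions unanswered.
\begin{enumerate}
\item Is $\htop$ strictly monotone on matching intervals with $\Delta\neq0$? This is conjectured in \cite{BCMP}. Like the original proof, ours gives weak monotonicity of $\htop$.
\item Do Theorems~\ref{thm:window} and~\ref{thm:top} have analogues for Pisot slopes such as the golden mean? Section~\ref{sec:integer} relies on $R$ being well defined modulo $1$, which requires $s$ to be an integer.
\end{enumerate}

\end{document}
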